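\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Zq}{\mathbb{Z}_q}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\title{On the scaling of Polar Codes over large alphabets:\\ A universal escape rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the escape rate of Ar\i kan's polarization process over the alphabet $\Zq$, to leading order as $q$ grows. For every channel, the fraction of un-polarized sub-channels at a large block-length $N$ is at most $N^{-(\kappa-o(1))/\log^2 q}$, where $\kappa=\pi^2/(8\ln 2)$. This bound is attained by every channel that satisfies a simple Fourier condition. For prime $q$ the condition holds for almost every discrete memoryless channel. Almost all of these channels therefore have the scaling exponent $(\frac{8\ln 2}{\pi^2}+o(1))\log^2 q$, and this is the worst possible value. Earlier bounds were polynomial in $q$. We also prove a sharp conditional entropy inequality for prime $q$: away from the two extremes, one polarization step moves the entropy by at least $\frac12-o(1)$ bits.
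\end{abstract}

\section{Introduction and main result}

Let $W$ be a channel with input alphabet $\Zq$, uniform input $X$ and output $Y$. Put $L=\log q$ and $H(W)=H(X|Y)$.\footnote{We write $\log$ for the binary logarithm. Outputs are treated as discrete only to simplify notation, since everything depends on $W$ through the law of the posterior of $X$.} Take two independent copies $(X_1,Y_1)$ and $(X_2,Y_2)$. Ar\i kan's transform \cite{Ari09,STA09} produces the channels
\[
W^-:\ X_1-X_2\to(Y_1,Y_2),\qquad W^+:\ X_2\to(Y_1,Y_2,X_1-X_2).
\]
By the chain rule, $H(W^\mp)=H(W)\pm d(W)$ for a number $d(W)\ge0$, which we call the \emph{step} of $W$. The polarization process starts at $W_0=W$, and $W_{n+1}$ is $W_n^-$ or $W_n^+$ according to a fair coin. Thus $W_n$ is uniform over the $N=2^n$ sub-channels. We write $H_n=H(W_n)$ and $d_n=d(W_n)$.

A sub-channel is polarized when its step is close to zero. In analogy with \cite{HAU10}, we define the upper and lower escape rates
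\[
\lambda_u^W=\lim_{a\downarrow0}\limsup_{n\to\infty}\frac1n\log\Prob(d_n\ge a),\qquad
\lambda_l^W=\lim_{a\downarrow0}\liminf_{n\to\infty}\frac1n\log\Prob(d_n\ge a).
\]
For prime $q$, Lemma~\ref{subgroup} below allows us to replace the event $\{d_n\ge a\}$ by $\{H_n\in[a,L-a]\}$. For $q=2$ these are therefore the escape rates of \cite{HAU10}. For composite $q$ the process can also polarize to intermediate subgroups \cite{PB13,SP13}, and the definition accounts for this. When the two rates have a common value $\lambda$, the number $\mu=-1/\lambda$ is called the scaling exponent.

Hassani, Alishahi and Urbanke \cite{HAU10} placed a version of the escape rate of the binary erasure channel between $-0.2786$ and $-0.2669$. In \cite{HAU14} they asked for the value of the escape rate of a general channel, how it depends on the channel, and which channels polarize most slowly. For binary symmetric-output channels, the published bounds on $\mu$ are $3.579$ from below \cite{HAU14} and $4.63$ from above \cite{MHU16,WLVG22}. For prime $q$, Guruswami and Velingker \cite{GV15} bounded $\mu$ by a polynomial in $q$ and asked for the true dependence on $q$ of the entropy inequality behind their bound; see also \cite{GB18,BGNRS22}. We know of no earlier lower bound that grows with $q$.

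We answer the three questions of \cite{HAU14} in the limit of large alphabets. Let $P=\Prob(X=\cdot\,|Y)$ be the posterior, which is a random probability vector. With $e(x)=\exp(2\pi i x/q)$, put
\[
\hP(k)=\sum_xP(x)e(kx),\qquad s_k=s_k(W)=\E|\hP(k)|^2,\qquad k\in\Zq .
\]

\begin{definition}
For $q\ge4$, the channel $W$ has a \emph{dominant frequency} if there is a unit $k_0$ of $\Zq$ such that $s_{k_0}>s_k$ for all $k\notin\{0,\pm k_0\}$.
\end{definition}

An example, for every $q\ge 4$, is the channel that moves the input to each of its two neighbours with probability $p\in(0,\frac14]$. Here $s_k=(1-4p\sin^2(\pi k/q))^2$.

For prime $q\ge5$ and any finite output alphabet of size at least two, the condition holds on an open set of transition matrices of full Lebesgue measure. Indeed, for nonzero $k,l$ with $l\neq\pm k$, the difference $s_k-s_l$ is a rational function of the matrix. It is not identically zero, because adding small multiples of $\pm\cos(2\pi kx/q)$ to two columns of the constant matrix gives $s_k>0=s_l$.

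\begin{theorem}\label{main}
Let $\kappa=\pi^2/(8\ln2)$. For every $\epsilon\in(0,1)$ there is an $L_0$ such that the following hold.
\begin{enumerate}
\item[(a)] For every $q\ge2$ and every channel $W$, we have $\lambda_u^W\le-(\kappa-\epsilon)/\max\{L,L_0\}^2$.
\item[(b)] If $L\ge L_0$ and $W$ has a dominant frequency, then
\[
-\frac{\kappa+\epsilon}{L^2}\le\lambda_l^W\le\lambda_u^W\le-\frac{\kappa-\epsilon}{L^2}.
\]
\end{enumerate}
\end{theorem}

The threshold $L_0$ does not depend on the channel, its capacity or its output alphabet.

Theorem~\ref{main} determines the finite-length scaling of polar codes. A polar code with information set $\cA\subseteq\{1,\dots,N\}$ has rate $|\cA|L/N$ bits. As usual, its frozen symbols are uniform and known to the receiver. Fix $P_e\in(0,1)$. Let $\Delta_N$ be the symmetric capacity $L-H(W)$ minus the largest rate of a polar code whose block error probability under successive cancellation (SC) decoding is at most $P_e$.

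\begin{theorem}\label{coding}
For every $\epsilon>0$ and every sufficiently large prime $q$, the following hold as soon as $N$ is large enough in terms of $W$, $P_e$ and $\epsilon$. Every channel satisfies $\Delta_N\le N^{-(\kappa-\epsilon)/L^2}$. Every channel with a dominant frequency satisfies $\Delta_N\ge N^{-(\kappa+\epsilon)/L^2}$.
\end{theorem}

Almost every channel over a large prime alphabet thus has scaling exponent about $0.562\log^2q$. The method also gives the sharp form, away from the extremes, of the entropy inequality studied in \cite{GV15}.

\begin{theorem}\label{epi}
For every $\epsilon>0$ there is a $B$ with the following property. Let $q$ be prime, and let $(X_1,Y_1)$, $(X_2,Y_2)$ be independent copies of any pair $(X,Y)$ with $X\in\Zq$ and $B\le H(X|Y)\le L-B$. Then
\[
H(X_1-X_2\,|\,Y_1,Y_2)\ge H(X|Y)+\tfrac12-\epsilon .
\]
\end{theorem}

A binomial $X$ shows that $\frac12$ cannot be increased. Tao \cite{Tao10} obtained the constant $\frac12$ for sums in torsion-free groups without conditioning, and a conditional inequality over the integers with a smaller constant appears in \cite{HAT14}. We claim no priority for the unconditional case of Theorem~\ref{epi}.

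Part (b) of Theorem~\ref{main} does need a hypothesis. Call $W$ \emph{isotropic} if the law of $P$ is invariant under the maps $x\mapsto\gamma x$, $\gamma\ne0$. The $q$-ary symmetric and erasure channels are examples.

\begin{proposition}\label{iso}
There is an absolute constant $c>0$ such that $\lambda_u^W\le-c$ for every prime $q$ and every isotropic $W$.
\end{proposition}

For large prime $q$, an arbitrarily small perturbation of the $q$-ary symmetric channel therefore raises the scaling exponent from $O(1)$ to order $\log^2q$.

The constant $\kappa$ comes from a random walk. If the posterior is a discretized Gaussian, the two transforms double and halve its variance. Then $H_n$ makes steps $\pm\frac12$ inside $[0,L]$, and it survives for $n$ steps with probability about $\cos^n(\pi/2L)$. To make this rigorous we prove two things. First, no channel can maintain a step smaller than $\frac12$: such a step decays at a rate independent of $q$. Second, a dominant frequency lets the process enter the Gaussian regime, and enter it afresh at negligible cost before the errors accumulate.

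Our results are asymptotic in $q$. We do not prove that $\lambda_l^W=\lambda_u^W$ for a fixed $q$, and we do not improve the bounds for binary channels.

Section~\ref{Do} sets up the tools and states the lemmas. Section~\ref{Se} derives the main results from them. The lemmas are proved in Section~\ref{App}.

\section{Definitions, notations and preliminary lemmas}\label{Do}

For a word $\omega$ in the letters $-$ and $+$, the channel $W^\omega$ is obtained by applying the letters from left to right. For instance, $W^{+^m-^r}$ results from $m$ plus steps followed by $r$ minus steps. We write $P_1,P_2$ for the posteriors of $X_1,X_2$, and $P^\pm$ for the posteriors of $W^\pm$. Since $\widehat{P^-}(k)=\hP_1(k)\overline{\hP_2(k)}$, we have
\begin{equation}\label{square}
\E|\widehat{P^-}(k)|^p=\bigl(\E|\hP(k)|^p\bigr)^2\qquad(p>0).
\end{equation}

\subsection{Properties of the step $d(W)$}

The entropic Ruzsa distance between two distributions is $\delta(P,Q)=H(X-X')-\frac12H(P)-\frac12H(Q)$, where $X\sim P$ and $X'\sim Q$ are independent. It is symmetric, it obeys the triangle inequality, and it is at least $\frac12|H(P)-H(Q)|$ \cite{Tao10}. Directly from the definitions,
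\begin{equation}\label{dbasic}
d(W)=\E\,\delta(P_1,P_2)=I(X_2;X_1-X_2\,|\,Y_1,Y_2)\le\min\{H(W),L-H(W)\}.
\end{equation}

\begin{lemma}[The step is a super-martingale]\label{super}
We have $d(W^-)+d(W^+)\le2d(W)$.
\end{lemma}

This restates the known comparison of $W^{+-}$ with $W^{-+}$ \cite{Sch16}. It is also an instance of the fibring inequality of \cite{GMT25,GGMT25}.

Let $U_S$ be the uniform distribution on a subgroup $S$. We use the following theorem of Green, Manners and Tao \cite[Theorem 1.3]{GMT25}. \emph{There is an absolute constant $\epsilon_0>0$ such that, if $P,Q$ are distributions on a finite abelian group with $\delta(P,Q)\le\epsilon_0$, then $\delta(P,U_S)\le12\,\delta(P,Q)$ for some subgroup $S$.}

\begin{lemma}[Very small steps]\label{subgroup}
There are absolute constants $\delta_0,c_0>0$ such that the following hold. If $d(W)\le\delta_0$, then $\E\,\delta(P,U_S)\le25\,d(W)$ for some subgroup $S$ of $\Zq$. If $q$ is prime, then every $W$ satisfies $d(W)\ge c_0\min\{1,H(W),L-H(W)\}$.
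\end{lemma}

The next lemma says that a run of minus steps gains half a bit per step, up to a bounded loss, unless a subgroup stops it. It also says that plus steps make such an obstruction last for a long time.

\begin{lemma}[Long runs]\label{runs}
There is an absolute constant $C$ such that, for every $W$ with $d(W)\le1$, some subgroup $S$ has both of the following properties.
\begin{enumerate}
\item[(a)] If $r\ge1$ and $V=W^{-^r}$ has $d(V)\le1$, then $H(V)\ge\min\{H(W)+\frac r2,\log|S|\}-C$.
\item[(b)] If $2^r\exp(-2^m/8)\le\frac14$ and $V=W^{+^m-^r}$ has $d(V)\le1$, then $H(V)\le\log|S|+C$.
\end{enumerate}
\end{lemma}

We remove the bounded loss by studying near-equality in Lemma~\ref{super}, a strategy in the spirit of \cite{GGMT25}.

\begin{lemma}[Steps below one half decay]\label{key}
For every $\eta\in(0,\frac14]$ there are $K\in\mathbb N$ and $c\in(0,1)$, independent of $q$ and $W$, such that
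\[
d(W)\le\tfrac12-\eta\quad\Longrightarrow\quad\E\sqrt{d_K}\le(1-c)\sqrt{d(W)}.
\]
\end{lemma}

\subsection{Following the Gaussian regime}

We track two quantities, which play the roles of the variance and of the Fisher information. For $g=\pm1$ let
\[
j_g(P)=\sum_x\frac{(P(x+g)-P(x))^2}{P(x)},
\]
with the value $\infty$ if $P$ does not have full support. Put $\theta_k=|e(k)-1|$ and $\theta=\theta_1$. Then $16/q^2\le\theta^2\le40/q^2$.

\begin{definition}
A channel has \emph{type} $(v,j,b)$ if $1/s_1-1\le v$ and there is an event $\mathcal B$, determined by the output, such that $\Prob(\mathcal B)\le b$ and $\E[j_g(P)\ind(\mathcal B^c)]\le j$ for $g=\pm1$. It is \emph{balanced} if it has type $(\nu,\,2.3\,\theta^2/\nu,\,q^{-10})$ for some $\nu\in(\frac1{2q},\frac1q]$.
\end{definition}

\begin{lemma}[Recursion for types]\label{types}
If $W$ has type $(v,j,b)$, then $W^-$ has type $(2v+v^2,\ (1+4b)j/2,\ b^2)$ and $W^+$ has type $(v/2,\ 2j+j^2,\ 2b)$.
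\end{lemma}

The product $vj$ drifts upwards under this recursion. The drift is slow, but over an unbounded time it has to be undone. For this purpose define
\[
\beta(W)=\frac1{s_1}\max\Bigl\{\E|\hP(1)|^4,\ \max_{k\notin\{0,\pm1\}}s_k\Bigr\}.
\]
By \eqref{square}, a minus step squares both $\beta$ and $s_1$.

\begin{lemma}[Restarting]\label{restart}
The following hold for all $q$ larger than an absolute constant.
\begin{enumerate}
\item[(a)] If $\beta(W)\le q^{-20}$ and $m=\lceil\log(q/s_1)\rceil$, then $W^{+^m}$ is balanced.
\item[(b)] If $W$ has type $(1.01\nu,\,2.33\,\theta^2/\nu,\,q^{-8})$ with $\nu\in(\frac1{2q},\frac1q]$, then $\beta(W)\le\exp(-\nu/25)$.
\item[(c)] A balanced channel has step at least $1/(40q)$.
\end{enumerate}
\end{lemma}

\subsection{The entropy of an information set}

Let $W^{(1)},\dots,W^{(N)}$ be the sub-channels in decoding order. The last lemma lets us treat the true block error probability, and not only its union bound.

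\begin{lemma}\label{info}
If the polar code with information set $\cA$ has SC block error probability at most $P_e<1$, then $\sum_{i\in\cA}H(W^{(i)})\le C(q,P_e)\sqrt N$.
\end{lemma}

\section{Proof of the main results}\label{Se}

\subsection{Proof of Theorem~\ref{main}}

\subsubsection{Lower bound}
Throughout, $q$ is larger than an absolute constant. Multiplying the input by a unit commutes with the transform, so we may assume $k_0=1$.

We first show that $\beta(W)<1$. Otherwise $\E|\hP(1)|^4=s_1$, and so $|\hP(1)|\in\{0,1\}$ almost surely. Then $s_1$ is the probability that $P$ is a point mass. This probability is at most $s_2$, which contradicts dominance. By \eqref{square} and Lemma~\ref{restart}(a), some descendant $W^{-^r+^m}$ is therefore balanced. The process reaches it with a fixed positive probability, so we may assume that $W$ itself is balanced.

Let $D=\lfloor L-5\log L\rfloor$ and $T=2\lceil L^4\rceil$. For a word of length $T$, let $\sigma_t$ be the number of minus signs minus the number of plus signs among its first $t$ letters. Call the word \emph{confined} if $|\sigma_t|<D$ for all $t$ and $\sigma_T=0$. The simple random walk killed at $\pm D$ has a symmetric transition matrix. Its top eigenvalue is $\cos(\pi/2D)$, with unit eigenvector $D^{-1/2}\cos(\pi\sigma/2D)$. Since $T$ is even, all terms in the spectral expansion of the return probability are nonnegative. Hence a random word is confined with probability at least $D^{-1}\cos^T(\pi/2D)$.

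Apply Lemma~\ref{types} along a confined word, and call the resulting types $(v_t,j_t,b_t)$. A run of plus signs has length less than $2L$, so it multiplies $b$ by at most $q^2$. A minus sign squares $b$. As $b_0=q^{-10}$, we get $b_t\le q^{-8}$ for all $t$. Next, we claim that
\[
v_t\le(1+100L^{-5})^t\,2^{\sigma_t}\nu,\qquad j_t\le(1+100L^{-5})^t\,2^{-\sigma_t}\,2.3\,\theta^2/\nu .
\]
We have $(1+100L^{-5})^T\le1.01$ and $2^D\le qL^{-5}$. So the claim at time $t$ gives $v_t,j_t\le200L^{-5}$. The excess factors in Lemma~\ref{types} are $1+v_t/2$, $1+j_t/2$ and $1+4b_t$. Each is then at most $1+100L^{-5}$, which gives the claim at time $t+1$.

At time $T$ the channel satisfies the hypothesis of Lemma~\ref{restart}(b). Thus $\beta\le\exp(-\nu/25)$, and also $s_1\ge\exp(-1.01\nu)$. Apply $r$ minus steps, where $r$ is the least integer with $2^r\nu\ge500\ln q$. Then $r\le2L$, and the new channel has $\beta\le q^{-20}$ and $s_1\ge q^{-1010}$. By Lemma~\ref{restart}(a), at most $1012L$ further plus steps produce a balanced channel.

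Call a confined word followed by these two runs an \emph{epoch}. Its length lies between $T$ and $T+1014L$. From any balanced channel, the process completes an epoch with probability at least
\[
p=D^{-1}\,2^{-1014L}\cos^T(\pi/2D).
\]
It therefore completes $\lceil n/T\rceil$ consecutive epochs with probability at least $p^{\lceil n/T\rceil}$. On this event, $W_n$ has a balanced descendant at most $T+1014L$ levels below it. By Lemma~\ref{super} the step at most doubles from one level to the next. Lemma~\ref{restart}(c) then gives $d_n\ge a$, where $a=2^{-T-1014L}/(40q)$ does not depend on $n$. Consequently
\begin{equation}\label{lower}
\lambda_l^W\ge\liminf_{n\to\infty}\frac1n\log\Prob(d_n\ge a)\ge\frac{\log p}{T}
=-\frac{\kappa}{L^2}-O\Bigl(\frac{\log L}{L^3}\Bigr).
\end{equation}

\subsubsection{Upper bound}
Fix $\eta\in(0,\frac14]$, and take $K$ and $c$ from Lemma~\ref{key}. Let $d_*=\frac12-\eta$ and $\ell=\max\{L,L_0\}$, where $L_0$ will be chosen large in terms of $\eta$. Following the Lyapunov function method of \cite{ArT09,HAU10}, define
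\[
\phi(h)=\sin\frac{\pi(h+\eta\ell)}{(1+2\eta)\ell},\qquad
\chi(x)=\min\{1,\sqrt{x/d_*}\},\qquad
\Psi(W)=\phi(H(W))\,\chi(d(W)),\qquad
\rho=\cos\frac{\pi d_*}{(1+2\eta)\ell}.
\]
On $[0,L]$ we have $\eta\le\phi\le1$ and $|\phi'/\phi|\le\pi/(\eta\ell)$. Write $H=H(W)$ and $d=d(W)$.

Suppose first that $d\ge d_*$. Since $\chi\le1$ and $d\le L/2$,
\[
\E\Psi(W_1)\le\frac{\phi(H+d)+\phi(H-d)}2=\phi(H)\cos\frac{\pi d}{(1+2\eta)\ell}\le\rho\,\Psi(W).
\]
Suppose next that $d<d_*$. Lemma~\ref{super} gives $|H_K-H|\le2^K$. By Lemma~\ref{key},
\[
\E\Psi(W_K)\le\exp\Bigl(\frac{\pi2^K}{\eta\ell}\Bigr)\phi(H)\,\E\sqrt{d_K/d_*}
\le\exp\Bigl(\frac{\pi2^K}{\eta\ell}\Bigr)(1-c)\Psi(W)\le\rho^K\Psi(W),
\]
provided that $L_0$ is large enough.

It follows by induction on $n$ that $\E\Psi(W_n)\le\eta^{-1}\rho^{n-K}\Psi(W)$ for all $W$ and $n$. For $n<K$, use Lemma~\ref{super} and the fact that $\chi$ is concave and increasing to get $\E\Psi(W_n)\le\E\chi(d_n)\le\chi(d)\le\Psi(W)/\eta$. For $n\ge K$, condition on $W_1$ in the first case and on $W_K$ in the second. Since $d(V)\le L\chi(d(V))\le L\Psi(V)/\eta$ for every channel $V$, we obtain
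\begin{equation}\label{upper}
\E\,d_n\le L\eta^{-2}\rho^{n-K}.
\end{equation}
Markov's inequality and the bound $\cos x\le\exp(-x^2/2)$ on $[0,\pi/2]$ now give
\[
\lambda_u^W\le\log\rho\le-\Bigl(\frac{1-2\eta}{1+2\eta}\Bigr)^2\frac{\kappa}{\ell^2}.
\]
Taking $\eta$ small proves (a). Together with \eqref{lower}, it proves (b).\qed

\subsection{Proof of Theorem~\ref{coding}}

\subsubsection{Lower bound}
Consider an optimal information set $\cA$. By conservation of entropy, \eqref{dbasic} and Lemma~\ref{info},
\[
N\Delta_N=\sum_{i\notin\cA}\bigl(L-H(W^{(i)})\bigr)-\sum_{i\in\cA}H(W^{(i)})
\ge N\,\E d_n-2\sum_{i\in\cA}H(W^{(i)})\ge N\,\E d_n-O(\sqrt N).
\]
For large $q$ the right side of \eqref{lower} exceeds $-\frac12$. The last term is then negligible, and \eqref{lower} gives the claim.

\subsubsection{Upper bound}
Constants may now depend on $q$ and $\eta$. Let $Z(W)=\max_{g\ne0}\E\sum_x\sqrt{P(x)P(x+g)}$ and $Z_n=Z(W_n)$. We use the standard facts \cite{STA09} that $Z(W^+)=Z(W)^2$, that $Z(W)\le Z(W^-)\le qZ(W)$, and that the error probability of $W$ is at most $qZ(W)$.

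Let $f(z)=\log^{-2}(1/z)$, with $f(0)=0$. As $z\to0$, the ratio $(f(z^2)+f(qz))/(2f(z))$ tends to $\frac58$. Choose $z_0\le1/(2q)$ such that the ratio is at most $\frac23$ on $(0,z_0]$. Put $G_n=\E[f(Z_n)\ind(Z_n\le z_0)]$.

The process can enter $[0,z_0]$ from outside only when $Z_n\in(z_0,\frac12]$. Now $Z\to0$ as $H\to0$, and $Z\to1$ as $H\to L$. By Lemma~\ref{subgroup}, $d_n$ is therefore bounded below on this event. Hence $G_{n+1}\le\frac23G_n+O(\E d_n)$. As $\rho>\frac23$, \eqref{upper} gives $G_n=O(\rho^n)$. In the same way, $Z_n>z_0$ keeps $H_n$ away from $0$, and so it implies $L-H_n=O(d_n)$.

Take $\cA=\{i:Z(W^{(i)})\le N^{-2}\}$. The SC error probability is at most $q/N$. The gap to the symmetric capacity is at most
\[
\E[(L-H_n)\ind(Z_n>N^{-2})]\le4n^2L\,G_n+O(\E d_n)=O(n^2\rho^n).
\]
The bound on $\log\rho$ above completes the proof.\qed

\subsection{Proof of Theorem~\ref{epi}}

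Add an independent uniform symbol to $X$ and append that symbol to $Y$. This changes neither side of the inequality, so we may assume that $(X,Y)$ comes from a channel $W$.

We may also assume $\epsilon\le\frac12$. Let $\eta=\epsilon/2$, and suppose that $d(W)<\frac12-2\eta$. By the maximal inequality for nonnegative super-martingales, the event $\mathcal E=\{d_t\le\frac12-\eta\text{ for all }t\}$ has probability at least $2\eta$. Applying Lemma~\ref{key} $m$ times gives $\E[\sqrt{d_{mK}}\,\ind(\mathcal E)]\le(1-c)^m$.

Choose $m$ with $(1-c)^m<2\eta\sqrt{c_0}$, and let $B=mK/2+1$. On $\mathcal E$ we have $H_{mK}\in[1,L-1]$, so $d_{mK}\ge c_0$ by Lemma~\ref{subgroup}. The same expectation is then at least $2\eta\sqrt{c_0}$, a contradiction.\qed

\subsection{Proof of Proposition~\ref{iso}}

Both transforms commute with dilations, so all descendants of $W$ are isotropic. Let $H=H(W)$ and $\iota_i=-\log P_i(X_i)$. By isotropy, $H(W^-)=H(X_1-\gamma X_2|\gamma,Y_1,Y_2)$, where $\gamma$ is independent and uniform on $\Zq\setminus\{0\}$.

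Two distinct pairs $(x_1,x_2)$ give the same value of $x_1-\gamma x_2$ for at most one $\gamma$. Averaged over $\gamma$, the posterior probability of the true value is thus at most $2^{-\iota_1-\iota_2}+1/(q-1)$. Jensen's inequality gives $H(W^-)\ge\E\min\{\iota_1+\iota_2,L\}-2$.

Let $a_i=\min\{\iota_i,L\}$. Since $\Prob(\iota_i>L+y)\le2^{-y}$, we have $H-2\le\E a_i\le H$. Also $\min\{\iota_1+\iota_2,L\}\ge a_1+a_2-a_1a_2/L$. Hence $d(W)\ge H(L-H)/L-6$. Use this when $H(L-H)/L\ge12$, and use Lemma~\ref{subgroup} otherwise. We get $d(W)\ge c'H(L-H)/L$ with an absolute constant $c'\in(0,1)$.

So $x=H/L$ moves symmetrically by at least $c'x(1-x)$. The function $F(x)=\sqrt{x(1-x)}$ has $F''=-1/(4F^3)$, and $F\le\sqrt2F(x)$ within distance $c'x(1-x)$ of $x$. By concavity and Taylor's formula, $\E F(H_{n+1}/L)\le(1-c'^2/23)\,\E F(H_n/L)$. The claim follows from \eqref{dbasic} and Markov's inequality.\qed

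\section{Appendix}\label{App}

\subsection{Proof of Lemma~\ref{super}}

Take four copies of $(X,Y)$. Let $\Sigma=X_1-X_2-X_3+X_4$ and $\mathbf Y=(Y_1,\dots,Y_4)$. Then
\[
H(W^{+-})=H(X_2-X_4|X_1-X_2,X_3-X_4,\mathbf Y)\le H(X_2-X_4|\Sigma,\mathbf Y)=H(X_3-X_4|\Sigma,\mathbf Y)=H(W^{-+}).
\]
The middle equality follows by exchanging copies 2 and 3. Hence
\[
d(W^-)+d(W^+)=H(W^-)-H(W^{-+})+H(W^{+-})-H(W^+)\le H(W^-)-H(W^+)=2d(W).
\]

\subsection{Proof of Lemma~\ref{subgroup}}

Let $d=d(W)\le\delta_0:=\epsilon_0/2$. By \eqref{dbasic} there is a fixed distribution $Q$ with $\E\,\delta(P,Q)\le d$. The triangle inequality gives $\delta(Q,Q)\le2d$. By the theorem of Green, Manners and Tao, $\delta(Q,U_S)\le24d$ for some subgroup $S$. Thus $\E\,\delta(P,U_S)\le25d$, and so $|H(W)-\log|S||\le50d$. For prime $q$ we have $\log|S|\in\{0,L\}$, and $c_0=\min\{\delta_0,\frac1{50}\}$ will do.

\subsection{Proof of Lemma~\ref{runs}}

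\emph{Step 1: concentration of $\iota=-\log P(X)$.} We claim that every channel $V$ with $d(V)\le1$ satisfies
\begin{equation}\label{spread}
\E(\iota-H(V))_+=\E(H(V)-\iota)_+\le3.5 .
\end{equation}
Condition on $Y_1,Y_2$, and let $m=\min\{P_1(X_1),P_2(X_2)\}$. For any $z$ and $t$,
\[
\Prob(X_1-X_2=z,\ P_1(X_1)\le t)=\sum_xP_2(x)P_1(x+z)\,\ind(P_1(x+z)\le t)\le t .
\]
The same holds for $P_2(X_2)$. So, given $X_1-X_2=z$, the event $m\le2^{-y}P^-(z)$ has probability at most $2^{1-y}$. Integrating over $y$ gives $\E\log(P^-(X_1-X_2)/m)\le1+1/\ln2<2.5$. Therefore
\[
H(V^-)\ge\E\max\{\iota_1,\iota_2\}-2.5=H(V)+\tfrac12\E|\iota_1-\iota_2|-2.5 .
\]
Thus $\E|\iota-H(V)|\le\E|\iota_1-\iota_2|\le7$, which is \eqref{spread}.

\emph{Step 2: the large spectrum.} Write $H=H(W)$ and $P^\circ(x)=P(x)\ind(P(x)\le2^{7-H})$. By \eqref{spread}, the event $\mathcal G=\{P(X)\le2^{7-H}\}$ has probability at least $\frac12$. Let $\tilde X$ be a conditionally independent copy of $X$ given $Y$, so that $s_k=\E\,e(k(X-\tilde X))$. Define
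\[
A_\tau=\{k:1-s_k\le\tau\},\qquad w(z)=\Prob(\mathcal G,\ X-\tilde X=z).
\]
Then $w\le2^{7-H}$, and $1-s_k\ge\Prob(\mathcal G)-\operatorname{Re}\widehat w(k)$. Hence $|\widehat w|\ge\frac14$ on $A_{1/4}$. Parseval's identity gives
\[
|A_{1/4}|\le Q:=2^{11-H}q .
\]

We bound the smaller level sets by the method of Hal\'asz \cite{Hal77}. Let $\Lambda$ be a largest subgroup contained in $A_{1/4}$. We claim that
\begin{equation}\label{level}
|A_\tau|\le|\Lambda|+8Q\sqrt\tau\qquad(0<\tau\le\tfrac14).
\end{equation}
The function $k\mapsto\sqrt{2(1-s_k)}=\|e(k(X-\tilde X))-1\|_2$ is sub-additive. With $l=\lfloor1/(2\sqrt\tau)\rfloor\ge1/(4\sqrt\tau)$, the $l$-fold sumset $lA_\tau$ therefore lies in $A_{1/4}$. Let $\Gamma$ be its stabilizer. Since $0\in A_\tau$, we have $\Gamma\subseteq lA_\tau$, and so $|\Gamma|\le|\Lambda|$. If $A_\tau\subseteq\Gamma$, then \eqref{level} holds. Otherwise $|A_\tau+\Gamma|\ge2|\Gamma|$, and Kneser's theorem \cite{TV06} gives
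\[
Q\ge|lA_\tau|\ge l|A_\tau+\Gamma|-(l-1)|\Gamma|\ge l|A_\tau|/2 .
\]
This proves \eqref{level}. We take $S=\{x:kx=0\text{ for all }k\in\Lambda\}$, so that $|S|=q/|\Lambda|$.

\emph{Step 3: part (a).} The input of $V=W^{-^r}$ is a signed sum $\Sigma$ of $M=2^r$ copies of $X$. Let $R$ be its posterior. Let $R^\circ\le R$ be the same convolution with the first posterior $P_1$ replaced by $P_1^\circ$. Parseval's identity and independence give
\begin{align*}
\zeta:=\E\sum_zR^\circ(z)^2&=\frac1q\sum_k\E|\widehat{P^\circ}(k)|^2s_k^{M-1}\\
&\le\frac1q\sum_{k\in A_{1/4}}\exp\bigl(-(M-1)(1-s_k)\bigr)+\bigl(\tfrac34\bigr)^{M-1}2^{7-H}.
\end{align*}
By \eqref{level}, the last sum is at most
\[
\int_0^\infty(M-1)\exp\bigl(-(M-1)\tau\bigr)\bigl(|\Lambda|+8Q\sqrt\tau\bigr)\,d\tau\le|\Lambda|+\frac{8Q}{\sqrt{M-1}}.
\]
Thus $\zeta\le1/|S|+O(2^{-H-r/2})$, with an absolute implied constant.

Let $\mathcal G_1$ be the event $\mathcal G$ for the first copy. Then $R^\circ(z)$ is the conditional probability of $\mathcal G_1\cap\{\Sigma=z\}$ given the outputs. It follows that
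\[
\Prob\bigl(\mathcal G_1,\ R^\circ(\Sigma)>8\zeta\bigr)\le\tfrac18,\qquad
\Prob\bigl(\mathcal G_1,\ R^\circ(\Sigma)<R(\Sigma)/8\bigr)\le\tfrac18 .
\]
So $R(\Sigma)\le64\zeta$ with probability at least $\frac14$. Now \eqref{spread} for $V$ gives $H(V)\ge-\log(64\zeta)-14$, which proves (a).

\emph{Step 4: part (b).} The average of $s_k$ over $\Lambda$ equals $\Prob(X-\tilde X\in S)$, and it is at least $\frac34$. Hence $X\bmod S$ can be guessed from $Y$ with error probability at most $\frac14$.

The output of $W^{+^m}$ determines the outputs of $2^m$ copies of $W$ and all the differences between their inputs. We therefore have $2^m$ guesses of its input modulo $S$, and their error events are independent. By Hoeffding's inequality, a majority vote fails with probability at most $\exp(-2^m/8)$. Each minus step at most doubles the error probability.

So the input of $V$ lies in a coset of $S$ determined by the output, with probability at least $\frac34$. The points of that coset with posterior below $1/(2|S|)$ carry mass at most $\frac12$. Hence $\iota\le\log|S|+1$ with probability at least $\frac14$. By \eqref{spread}, $H(V)\le\log|S|+15$.

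\subsection{Proof of Lemma~\ref{key}}

We may assume $d=d(W)>0$. We choose $K$ below and put $c=\eta^22^{-K}/18$. Suppose that $\E\sqrt{d_K/d}>1-c$. By Lemma~\ref{super}, $\E d_t\le d$ and $\E\sqrt{d_t}$ is non-increasing in $t$. So $\E(\sqrt{d_t/d}-1)^2<2c$ for all $t\le K$. Each word of length at most $K$ has probability at least $2^{-K}$. Hence $|\sqrt{d(W^\omega)/d}-1|\le\eta/3$, and
\begin{equation}\label{flat}
(1-\eta)d\le d(W^\omega)\le(1+\eta)d\le\tfrac12(1-\eta)\qquad\text{whenever }|\omega|\le K.
\end{equation}
We show that this is impossible when $K$ is large in terms of $\eta$. Let $\delta_1=\min\{\delta_0/2,1/400\}$.

\emph{Case 1: $d\le\delta_1$.} Let $P^{(t)}$ be the posterior of $W^{-^t}$, for $0\le t\le400$. By Lemma~\ref{subgroup} there are subgroups $S_t$ with $\E\,\delta(P^{(t)},U_{S_t})\le38d$. For any distribution $P$ and any subgroup $S$,
\[
\delta(P,U_S)=H(P\bmod S)+\tfrac12\bigl(\log|S|-H(P)\bigr).
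\]
In particular $H(P\bmod S)\le2\delta(P,U_S)$. A minus step at most doubles $\E H(P\bmod S)$ and does not decrease $\E H(P)$. Therefore
\[
\E\,\delta(P^{(t+1)},U_{S_t})\le\E\,\delta(P^{(t)},U_{S_t})+\E H(P^{(t)}\bmod S_t)\le114d .
\]
The triangle inequality gives $\delta(U_{S_t},U_{S_{t+1}})\le152d<\frac12$. On the other hand, distinct subgroups satisfy
\[
\delta(U_S,U_{S'})=\log|S+S'|-\tfrac12\log|S|-\tfrac12\log|S'|\ge\tfrac12 .
\]
So all the $S_t$ coincide, and $|H(W^{-^t})-\log|S_0||\le76d$ for all $t\le400$. But \eqref{flat} gives $H(W^{-^{400}})-H(W)\ge200d$. This is a contradiction.

\emph{Case 2: $d>\delta_1$.} Let $C$ and $S$ be as in Lemma~\ref{runs}, and let $H=H(W)$. Fix an integer $r>2C/\eta$. By \eqref{flat},
\[
H(W^{-^r})\le H+\tfrac r2(1-\eta)<H+\tfrac r2-C .
\]
Lemma~\ref{runs}(a) then forces $\log|S|\le H+r/2+C$. For large $m$, Lemma~\ref{runs}(b) applies to $m$ plus steps followed by $m^2$ minus steps. With \eqref{flat} it gives
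\[
H-\frac m2+\frac{m^2\delta_1}2\le H\bigl(W^{+^m-^{m^2}}\bigr)\le H+\frac r2+2C .
\]
This is false for a sufficiently large $m$ that depends only on $\eta$. The lemma follows with $K=\max\{400,r,m+m^2\}$.

\subsection{Proof of Lemma~\ref{types}}

The first parameter of $W^-$ comes from \eqref{square}. For $W^+$, let $\xi_i=\overline{\hP_i(1)}\,e(X_i)/s_1$. These two variables are independent, with mean $1$ and $\E|\xi_i|^2=1/s_1$. Their average $\xi$ has the form $F\,e(X_2)$, where $F$ is a function of the output of $W^+$. By the Cauchy--Schwarz inequality,
\[
1=|\E\xi|^2=\bigl|\E[F\,\widehat{P^+}(1)]\bigr|^2\le\E|\xi|^2\,s_1(W^+).
\]
Since $\E|\xi|^2=1+\frac12(1/s_1-1)$, this says that
\begin{equation}\label{vplus}
\frac1{s_1(W^+)}-1\le\frac12\Bigl(\frac1{s_1(W)}-1\Bigr).
\end{equation}

For the other two parameters we use a discrete form of the proof of Stam's inequality \cite{Sta59}. Let $\mathcal B_1,\mathcal B_2$ be the exceptional events of the two copies. Condition on $Y_1,Y_2$. Outside $\mathcal B_i$, the ratio $R_i^g=P_i(X_i+g)/P_i(X_i)$ has mean $1$ and variance $j_g(P_i)$.

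For $W^+$ take the exceptional event $\mathcal B_1\cup\mathcal B_2$. Outside it, the corresponding ratio of $P^+$ is $R_1^gR_2^g$. Its variance is $j_g(P_1)+j_g(P_2)+j_g(P_1)j_g(P_2)$. Taking expectations gives the bound $2j+j^2$.

For $W^-$ take the exceptional event $\mathcal B_1\cap\mathcal B_2$. Outside $\mathcal B_1$, the ratio $P^-(z+g)/P^-(z)$ is the conditional mean of $R_1^g$ given $X_1-X_2=z$. Outside $\mathcal B_2$, it is the conditional mean of $R_2^{-g}$. Hence $j_g(P^-)$ is at most $j_g(P_1)$ or $j_{-g}(P_2)$, respectively. Outside both events we average the two representations, and get $j_g(P^-)\le\frac14(j_g(P_1)+j_{-g}(P_2))$. Taking expectations gives the bound $j/2+2bj$.

\subsection{Proof of Lemma~\ref{restart}}

(a) Write $s=s_1$, and let $\mathcal B=\{\sum_{k\ne0}|\hP(k)|>\frac1{10}\}$. On $\mathcal B$, either $|\hP(1)|>\frac1{40}$ or $\sum_{k\notin\{0,\pm1\}}|\hP(k)|>\frac1{20}$. Markov's inequality gives
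\[
\Prob(\mathcal B)\le(40^4+400q^2)\beta s\le q^{-14}s .
\]
Outside $\mathcal B$, Fourier inversion gives $P(x)\ge0.9/q$ for all $x$. By Parseval's identity,
\[
\E[j_g(P)\ind(\mathcal B^c)]\le\frac1{0.9}\sum_k\theta_k^2s_k\le\frac{2\theta^2s+4q\beta s}{0.9}\le2.25\,\theta^2s .
\]
So $W$ has type $(1/s,\,2.25\,\theta^2s,\,q^{-14}s)$. Put $\nu=1/(2^ms)$, which lies in $(\frac1{2q},\frac1q]$. A plus step squares $1+j$. Hence $W^{+^m}$ has type $(\nu,\ \exp(2.25\,\theta^2/\nu)-1,\ 2q^{-13})$. Since $\theta^2/\nu\le80/q$, this channel is balanced for large $q$.

(b) Let $P$ have full support, and put $R(x)=P(x+1)/P(x)$. Under $P$, the covariance of $R(X)$ and $e(kX)$ is $(e(-k)-1)\hP(k)$. As in the Hammersley--Chapman--Robbins bound, the Cauchy--Schwarz inequality gives $\theta_k^2|\hP(k)|^2\le j_1(P)(1-|\hP(k)|^2)$. For $k\neq0$ and a channel of type $(v,j,b)$ we deduce, using Jensen's inequality for the second bound, that
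\begin{equation}\label{hcr}
|\hP(k)|^2\le\frac{j_1(P)}{j_1(P)+\theta_k^2},\qquad s_k\le b+\frac j{j+\theta_k^2}.
\end{equation}
Now let $j=2.33\,\theta^2/\nu$. For $k\notin\{0,\pm1\}$ we have $\theta_k^2\ge\theta_2^2\ge3.9\,\theta^2$. Hence
\[
s_k\le q^{-8}+(1+1.67\nu)^{-1}\le\exp(-1.5\nu).
\]
As $s_1\ge\exp(-1.01\nu)$, we get $s_k/s_1\le\exp(-\nu/25)$.

It remains to bound the fourth moment. Let $\alpha=|\hP(1)|^2$. We have $\Prob(\alpha<\frac12)\le2(1-s_1)\le3/q$ and $\Prob(j_1(P)>2j)\le\frac12+q^{-8}$. So, with probability at least $0.4$, both $\alpha\ge\frac12$ and $j_1(P)\le2j$. On this event \eqref{hcr} gives $1-\alpha\ge\theta^2/(2j+\theta^2)\ge\nu/5$. Thus $\E[\alpha(1-\alpha)]\ge\nu/25$, and
\[
\E\alpha^2\le s_1-\nu/25\le s_1\exp(-\nu/25).
\]

(c) The posterior $P_2$ is the conditional mean of $P^+$ given $Y_1,Y_2$. By Pinsker's inequality and \eqref{dbasic},
\[
s_1(W^+)-s_1(W)=\E|\widehat{P^+}(1)-\hP_2(1)|^2\le\E\|P^+-P_2\|_1^2\le2d(W).
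\]
By \eqref{vplus}, the left side is at least $s_1(1-s_1)/2$. A balanced channel has $s_1\ge\frac12$, and \eqref{hcr} gives $1-s_1\ge1/(5q)$. Hence $d(W)\ge1/(40q)$.

\subsection{Proof of Lemma~\ref{info}}

Let $U_1,\dots,U_N$ be the polar transform of the uniform inputs $X_1,\dots,X_N$. Write $U^i=(U_1,\dots,U_i)$ and $\mathbf Y=(Y_1,\dots,Y_N)$. Let $h_i=-\log\Prob(U_i|U^{i-1},\mathbf Y)$ and $F=\sum_{i\in\cA}h_i$. We have to bound $\E F$.

Given $\mathbf Y$, a correctly decoded sequence $u$ is determined by its frozen symbols, and it is determined causally. Therefore the products $\prod_{i\notin\cA}\Prob(u_i|u^{i-1},\mathbf Y)$ sum to at most one over all such sequences. It follows that $\Prob(\text{success},\,F>y)\le2^{-y}$. Choosing $2^{-y}=(1-P_e)/2$ gives $\Prob(F\le y)\ge(1-P_e)/2$. By Chebyshev's inequality, it now suffices to show that $\operatorname{Var}F\le C(q)N$.

Since the transform is linear, $F$ is a function of the $N$ independent centered posteriors $P_t(X_t+\cdot)$. Define $F^{(t)}$ like $F$, but with $\mathbf Y$ replaced by the vector $\mathbf Y_{-t}$ that omits $Y_t$. It does not depend on the $t$-th centered posterior. The Efron--Stein inequality gives $\operatorname{Var}F\le\sum_t\E(F-F^{(t)})^2$.

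Fix $t$, and let $r_i=\Prob(U^i|\mathbf Y_{-t})/\Prob(U^i|\mathbf Y)$. This is a super-martingale for the filtration generated by $(\mathbf Y,U^i)$, and $r_0=1$. Bayes' rule and the bound $W(y|x)\le q\Prob(Y=y)$ show that $r_i\ge1/q$. Hence $l_i=L+\log r_i$ is a nonnegative super-martingale. Its maximum $l^*$ satisfies $\Prob(l^*>L+y)\le2^{-y}$. Moreover,
\[
F-F^{(t)}=\sum_{i\in\cA}(l_i-l_{i-1}).
\]
Write the Doob decomposition as $l_i=l_0+M_i-J_i$, where $M$ is a martingale and $J$ is predictable and increasing. Given the past at time $i-1$, the mean of $J_N-J_{i-1}$ is at most $l_{i-1}$. So
\[
\E J_N^2\le2\sum_i\E[(J_i-J_{i-1})(J_N-J_{i-1})]\le2\,\E[J_N\,l^*].
\]
Thus $\|J_N\|_2\le2\|l^*\|_2$ and $\|M_N\|_2\le3\|l^*\|_2$. Martingale increments are orthogonal, and the increments of $J$ are nonnegative. Hence
\[
\|F-F^{(t)}\|_2\le\|M_N\|_2+\|J_N\|_2\le5\|l^*\|_2 ,
\]
which is bounded in terms of $q$ alone. Summing over $t$ completes the proof.

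\end{document}
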